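\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\arr}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\alb}{\mathsf{X}}
\newcommand{\xs}{\alb^*}
\newcommand{\xmo}{\alb^{-\omega}}
\newcommand{\nuke}{\mathcal{N}}
\newcommand{\G}{\Gamma}
\newcommand{\lims}{\mathcal{J}_G}
\newcommand{\bim}{\mathfrak{B}}
\newcommand{\dg}{\mathsf{D}}
\newcommand{\dd}{\mathbf{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Polytopal substitutions and combinatorial modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nekrashevych's theorem that the $\ell^p$-contraction coefficients of a contracting polytopal virtual endomorphism determine the asymptotic moduli and the conformal dimension of its limit space. An explicit formula turns an admissible function on a single Schreier graph into a smooth map homotopic to an iterate of the endomorphism. The formula works for all $p$. Above the conformal dimension, the same map produces an Ahlfors $p$-regular metric.
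\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider \emph{virtual endomorphisms} $f,\iota\colon\G_1\arr\G_0$ of polytopal complexes of groups, in the sense of V.~Nekrashevych~\cite{N:poly}. Thus $f$ is a covering and $\iota$ is a morphism. Throughout, the complexes and their local groups are finite, $\G_0$ is connected, and $\dg=\deg f\ge 2$. When $\iota$ is contracting, the iterates $f^n,\iota^n\colon\G_n\arr\G_0$ approximate the limit space of the iterated monodromy group~\cite{N:models}. The asymptotic moduli $\theta_p$ and the Ahlfors regular conformal dimension of this space are defined in terms of the group; see Section~\ref{s:groups}.

A face $A$ of $\G_0$ has $\dg$ preimages $B_1,\ldots,B_\dg$ under $f$, counted with local degrees. They define a map
\[F_A=\bigl(\iota\circ(f|_{B_i})^{-1}\bigr)_{i=1}^{\dg}\colon A\arr\prod_{i=1}^{\dg}\tilde\iota(B_i).\]
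Fix a norm on each face, for instance the Euclidean norm or the $\ell^p$-norm, and give the product the $\ell^p$-sum of these norms. Let $DQ_p(f,\iota)$ be the largest Lipschitz constant of the maps $F_A$. Since faces are convex, for smooth $\iota$ and $p\ge1$ this is the supremum of the norms of the differentials. Its infimum over the homotopy class of $\iota$ is denoted $\mathcal{DQ}_p(f,\iota)$.

Our goal is a direct proof of the main theorem of~\cite{N:poly}.

\begin{theorem}[Nekrashevych]
\label{th:main}
Let $p\in[1,\infty]$.
\begin{enumerate}
\item If $DQ_p(f,\iota)<1$, then the limit space has conformal dimension at most
\[\left(\frac1p-\frac{\log DQ_p(f,\iota)}{\log\dg}\right)^{-1}.\]
\item If $DQ_\infty(f,\iota)<1$, then $\theta_p=\lim_{n\to\infty}\mathcal{DQ}_p(f^n,\iota^n)^{1/n}$.
\item If $DQ_\infty(f,\iota)<1$, then the conformal dimension is $\inf\{q>0\colon\theta_q<1\}$.
\end{enumerate}
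\end{theorem}

For graphs, energies of virtual endomorphisms were related to conformal dimension by K.~Pilgrim and D.~Thurston~\cite{PT}. The proof of Theorem~\ref{th:main} in~\cite{N:poly} relies on the two main theorems of the companion paper~\cite{N:conf}. One of them, a version of a theorem of M.~Carrasco Piaggio~\cite{CP}, is part~(3). The other, a version of a theorem of M.~Bourdon and B.~Kleiner~\cite{BK15}, says that functions with exponentially decaying $p$-energies are dense among continuous functions on the limit space. A partition of unity made of such functions on the limit $G$-space is then used to build the maps required in part~(2). That construction, \cite[Theorem~6.12]{N:poly}, assumes that $p$ exceeds the conformal dimension.

We use neither theorem. Let $M_p(n)$ be the least $\ell^p$-norm of an admissible function on the $n$th Schreier graph, so that $\theta_p$ is the growth rate of $M_p(n)$. We show that
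\begin{equation}
\label{eq:main}
\theta_p^{\,n+2m}\le\mathcal{DQ}_p(f^{n+2m},\iota^{n+2m})\le C\,M_p(n)
\end{equation}
for all $p$, where $m$ and $C$ do not depend on $n$. This gives part~(2), and the limit space does not appear in the argument. For the right-hand inequality, we treat an admissible function as a length function and use truncated distances as barycentric coordinates. The resulting map sends every face to the same face as the iterate of $\iota$ does, so the homotopy is linear.

If $\theta_p<1$, then one such map also yields an Ahlfors $p$-regular metric: the chain rule turns bounds on its derivatives into the diameters of the tiles of all levels. This is the harder half of part~(3). Part~(1) then follows from H\"older's inequality.

Several ingredients come from earlier work. The test function in Proposition~\ref{pr:lower} is that of~\cite[Proposition~6.6]{N:poly}. We add a shadowing estimate, of the kind used in~\cite{IS,N:models}, so that the map need not be contracting. Using a partition of unity as barycentric coordinates, and the deduction of part~(1), also follow~\cite{N:poly}. Passing from an admissible function to a distance function is the classical way to compare modulus with capacity~\cite{Hei}. Our weights $\pi$ play the role of the quasi-morphisms from which metrics are built in~\cite{N:conf}; we obtain them by the usual bounded distortion argument for $g$-functions and Gibbs measures~\cite{Keane,Bowen}. The packing estimate in Proposition~\ref{pr:converse} is standard; compare~\cite{BK13,CP}.

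\subsection*{Outline of the paper}

Section~\ref{s:groups}, \emph{``Self-similar groups and equivariant maps,''} contains the definitions and two elementary lemmas.

Section~\ref{s:modulus}, \emph{``Contraction and asymptotic modulus,''} proves~\eqref{eq:main}.

Section~\ref{s:dimension}, \emph{``Conformal dimension,''} constructs the metrics and completes the proof of Theorem~\ref{th:main}.

\section{Self-similar groups and equivariant maps}
\label{s:groups}

We allow all exponents $p\in(0,\infty]$. The constants in $\lesssim$ and $\asymp$ may depend on $p$ and on the maps and metrics fixed in an argument, but not on the levels, words, faces, or points that vary in it.

\subsection{Combinatorial modulus}

We use the standard notation of~\cite{N:book,N:poly}. Let $(G,\bim)$ be a self-similar group with a basis $\alb$ of size $\dg$. Every element $w$ of $\bim^{\otimes n}$ is uniquely a product $vh$ with $v\in\alb^n$ and $h\in G$, and we write $|w|=n$. In the semigroup $\bim^*=\bigsqcup_{n\ge0}\bim^{\otimes n}$ we have $gv=g(v)\,g|_v$.

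Suppose that $G$ is contracting, with nucleus $\nuke$. The set $\nuke$ is finite, symmetric, contains $1$, and is closed under taking sections. For every finite set $N\subset G$ there is $m$ such that $g|_v\in\nuke$ whenever $g\in N$ and $|v|\ge m$. We then say that $m$ \emph{absorbs} $N$.

The \emph{graph of level $n$} has vertex set $\alb^n$ and an arrow $(s,v)$ from $v$ to $s(v)$ for each $s\in\nuke$. A directed path that starts at $v$ and has labels $s_1,\ldots,s_k$ has \emph{partial products} $g_i=s_i\cdots s_1$, \emph{product} $g_k$, and \emph{section} $g_k|_v$. It is \emph{essential} if its section is not in $\nuke$.

\begin{defi}
A length function $\rho\colon\nuke\times\alb^n\arr[0,\infty)$ is \emph{admissible} if all essential paths have length at least $1$. Let $M_p(n)$ be the infimum of $\|\rho\|_p$ over admissible functions. The \emph{asymptotic modulus} is
\[\theta_p=\limsup_{n\to\infty}M_p(n)^{1/n}.\]
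\end{defi}

The function $\rho=1$ is admissible, so $\theta_p$ is finite. We will see that the upper limit is a limit.

\begin{lemma}
\label{lem:absorb}
Let $m$ absorb $N$. If a length function $\rho$ of level $n$ gives length at least $1$ to every path with section outside $N$, then $M_p(n+m)\le\dg^{m/p}\|\rho\|_p$.
\end{lemma}

\begin{proof}
Put $\rho'(s,vu)=\rho(s,v)$ for $v\in\alb^n$ and $u\in\alb^m$. A path from $vu$ has the same length as the path from $v$ with the same labels. Since $g|_{vu}\notin\nuke$ implies $g|_v\notin N$, the function $\rho'$ is admissible.
\end{proof}

\subsection{The limit space}

For $\alpha=\ldots x_2x_1\in\xmo$, write $\alpha_n=x_n\ldots x_1$, and set
\[\ell(\alpha,\beta)=\sup\{n\colon\beta_n\in\nuke(\alpha_n)\},\qquad
V_n(\alpha)=\{\beta\colon\ell(\alpha,\beta)\ge n\}.\]
As $\nuke$ is closed under taking sections, $V_n(\alpha)$ is the union of the cylinders $\xmo s(\alpha_n)$, $s\in\nuke$. The \emph{limit space} $\lims$ is the compact quotient of $\xmo$ by the relation $\ell=\infty$. We view metrics on $\lims$ as pseudometrics on $\xmo$.

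The \emph{visual metrics} are those comparable to $e^{-\epsilon\ell}$ for some $\epsilon>0$. The \emph{conformal gauge} consists of the metrics $\dd$ quasisymmetric to them. This means that, for some homeomorphism $H$ of $[0,\infty)$,
\begin{equation}
\label{eq:qs}
\dd(\alpha,\beta)\le H\bigl(e^{\ell(\alpha,\gamma)-\ell(\alpha,\beta)}\bigr)\,\dd(\alpha,\gamma)
\qquad\text{whenever }\ell(\alpha,\gamma)<\infty.
\end{equation}
A metric is \emph{Ahlfors $p$-regular} if some Borel measure gives mass $\asymp t^p$ to all balls of radius $t\le1$. The \emph{conformal dimension} is the infimum of the numbers $p$ for which the gauge contains such a metric.

\subsection{Lifting a virtual endomorphism}
\label{ss:lift}

We recall the covering space formalism; see~\cite[Chapter~III.C]{BH} and~\cite[Section~5.4]{N:poly}. Let $(G,\bim)$ be the iterated monodromy group of $(f,\iota)$. Let $\Delta$ be the polytopal complex underlying the covering of $\G_0$ with deck group $G$. It is connected and locally finite, and $G$ acts on it from the right, properly and cocompactly. Let $d$ be the Euclidean length metric on $\Delta$, and fix a point $o\in\Delta$. The sets $\{g\in G\colon d(o,og)\le R\}$ are finite.

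A morphism $J$ of polytopal complexes consists of a functor $\tilde J$, acting on faces and attaching maps, and of continuous maps $A\arr\tilde J(A)$ compatible with the attaching maps.

\begin{defi}
An \emph{equivariant map of level $n\ge1$} is a family $J$ of morphisms $J_w\colon\Delta\arr\Delta$, $w\in\bim^{\otimes n}$, such that
\[J_{gw}(\xi)=J_w(\xi g),\qquad J_{wg}(\xi)=J_w(\xi)g\qquad(g\in G).\]
It is iterated by the rule $J_{ww'}=J_{w'}\circ J_w$. We denote by $DQ_p(J)$ the largest Lipschitz constant of $(J_v)_{v\in\alb^n}$ on a face, where the target has the $\ell^p$-sum of the chosen norms.
\end{defi}

The morphism $\iota$ lifts to an equivariant map $I$ of level $1$. Indeed, a face of $\Delta$ is the class of a path $\sigma$ from the basepoint of $\G_0$. An element $x\in\bim$ is given by an $f$-preimage $y$ of the basepoint and a path $\tau$ from the basepoint to $\iota(y)$. Let $\sigma_y$ be the $f$-lift of $\sigma$ starting at $y$, and let $B$ be its end. Then $I_x$ sends the face $[\sigma]$ to the face $[\iota(\sigma_y)\tau]$ by the map $\iota\circ(f|_B)^{-1}$. On each face, $(I_x)_{x\in\alb}$ is therefore one of the maps $F_A$. The lift of $\iota^n$ is $I^n=(I_w)_{|w|=n}$.

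A homotopy from $\iota^n$ to $\iota'$ identifies their bisets, by appending the track of $y$ to $\tau$. Hence $\iota'$ also lifts to an equivariant map $J$ of level $n$.

Conversely, the faces of $\G_n$ are the pairs $(A,w)$, where $A$ is a face of $\Delta$ and $|w|=n$, modulo $(Ag,w)\sim(A,gw)$ and $(A,wg)\sim(A,w)$. So an equivariant map $J$ with $\tilde J_w=\tilde I_w$ for all $w$ descends to a morphism $\iota'\colon\G_n\arr\G_0$ over the functor of $\iota^n$. It is linearly homotopic to $\iota^n$. In both directions, $DQ_p(f^n,\iota')=DQ_p(J)$.

From now on we assume that $DQ_\infty(f,\iota)<1$ for some choice of norms. All norms on the finitely many faces of $\G_0$ are equivalent, so there are $c\ge1$ and $\lambda\in(0,1)$ such that
\begin{equation}
\label{eq:contr}
d(I_w\xi,I_w\zeta)\le c\lambda^{|w|}d(\xi,\zeta)\qquad(w\in\bim^*).
\end{equation}

\begin{lemma}
\label{lem:bounded}
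For every equivariant map $J$ of level $n$, the set of points $J_v(o)$, where $v\in\alb^{kn}$ and $k\ge0$, is bounded.
\end{lemma}

\begin{proof}
For $J=I$, sum the estimates $d(I_{xv}o,I_vo)\le c\lambda^{|v|}d(I_xo,o)$, $x\in\alb$.

In general, the function $\max_{u\in\alb^n}d(J_u\xi,I_u\xi)$ is continuous and $G$-invariant, hence bounded by some $K$. In $J_v=J_{u_k}\circ\cdots\circ J_{u_1}$, replace $J$ by $I$ one factor at a time, starting from the left. By~\eqref{eq:contr}, $d(J_vo,I_vo)\le cK(1+\lambda^n+\lambda^{2n}+\cdots)$.
\end{proof}

Let $R_0=\sup_{v\in\xs}d(o,I_vo)$. From $I_v(og)=I_{g(v)}(o)\,g|_v$ we get
\[d(o,o\,g|_v)\le 2R_0+c\lambda^{|v|}d(o,og),\]
so $G$ is contracting. Applying~\eqref{eq:contr} to the points $I_u(o)$ and $I_{u'}(o)s$, we also get
\begin{equation}
\label{eq:close}
d(I_{uw}o,I_{u'sw}o)\lesssim\lambda^{|w|}\qquad(u,u'\in\xs,\ s\in\nuke,\ w\in\bim^*).
\end{equation}

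\section{Contraction and asymptotic modulus}
\label{s:modulus}

\subsection{From maps to admissible functions}

\begin{proposition}
\label{pr:lower}
Every equivariant map $J$ of level $n$ satisfies $\theta_p^n\le DQ_p(J)$.
\end{proposition}

\begin{proof}
On the graph of level $kn$, put $\rho(s,v)=d(J_v(o),J_v(os))$. Join $o$ to each point $os$, $s\in\nuke$, by a fixed chain of segments lying in faces. On every face, the map $(J_v)_{v\in\alb^{kn}}$ has Lipschitz constant at most $DQ_p(J)^k$. Hence $\|\rho\|_p\lesssim DQ_p(J)^k$.

Consider a path from $v$ with partial products $g_i$ and product $g$. By equivariance, its $i$th arrow has length $d(J_v(og_{i-1}),J_v(og_i))$. The length of the path is thus at least
\[d(J_v(o),J_v(og))=d\bigl(J_v(o),J_{g(v)}(o)\,g|_v\bigr)\ge d(o,o\,g|_v)-2R,\]
where $R$ bounds all distances $d(o,J_vo)$, by Lemma~\ref{lem:bounded}. Let $m$ absorb the finite set $\{h\colon d(o,oh)\le2R+1\}$. Lemma~\ref{lem:absorb} gives $M_p(kn+j)\lesssim DQ_p(J)^k$ for $m\le j<m+n$. Now let $k\to\infty$.
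\end{proof}

\subsection{A partition of unity}

Since a face may be glued to itself, a point $z\in\Delta$ may be represented by several points of one polytope. We call them the \emph{copies} of $z$. Choose $r_z>0$, depending only on the orbit of $z$, so that in every face each copy of $z$ is farther than $6r_z$ from the other copies and from the subfaces not containing it. For a point $\xi$ of a face $A$, put
\[t_z(\xi)=\min\bigl\{3,\ r_z^{-1}\operatorname{dist}(\xi,\text{copies of $z$ in $A$})\bigr\}.\]
Distances here are Euclidean, and the distance to the empty set is always infinite. If $\xi$ lies in a subface, then only the copies in that subface matter. Therefore $t_z$ is a well-defined $r_z^{-1}$-Lipschitz function on $\Delta$.

By cocompactness, there is a finite set $Z_0$ such that the open sets $\{t_z<1\}$, for $z\in Z=Z_0G$, cover $\Delta$. The functions $t_z$, $z\in Z$, have a common Lipschitz constant. Each face contains copies of a bounded number of points of $Z$.

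Take a smooth function $\chi\colon\R\arr[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Divide the functions $\sum_{z\in Z_0}\chi\circ t_{zg}$, $g\in G$, by their sum. We get functions $\psi_g\ge0$, smooth on every face, such that
\[\sum_{g\in G}\psi_g=1,\qquad\psi_{gh}(\xi h)=\psi_g(\xi).\]
Let $T_A$ be the finite set of elements $g$ for which $\psi_g$ is not identically zero on the face $A$. We have $T_{Ah}=T_Ah$, and there are finitely many orbits of faces. Hence the set
\[S=\bigcup_AT_AT_A^{-1}\]
is finite, and the distances $d(\xi,og)$, for $\xi\in A$ and $g\in T_A$, are uniformly bounded.

\subsection{From admissible functions to maps}

In the rest of the paper, norms of differentials are Euclidean.

\begin{proposition}
\label{pr:upper}
There is $m\ge1$ with the following property. For every $n$ and every admissible function $\rho$ of level $n$, there are a smooth equivariant map $J$ of level $n+2m$, with $\tilde J_w=\tilde I_w$, and a function $\omega\colon\alb^{n+2m}\arr[0,\infty)$ such that
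\begin{equation}
\label{eq:omega}
\|DJ_v\|\le\omega(g(v))\quad\text{on every face $A$, for all $g\in T_A$ and $v\in\alb^{n+2m}$,}
\end{equation}
and $\|\omega\|_p\le C\|\rho\|_p$, where $C$ does not depend on $n$ or $\rho$.
\end{proposition}

\begin{proof}
Let $m$ absorb $S$. Consider the graph with vertex set $W=\bim^{\otimes(n+2m)}$ and an arrow from $w$ to $sw$ for each $s\in S$. If
\[w=v_1v_2v_3h,\qquad v_1,v_3\in\alb^m,\quad v_2\in\alb^n,\quad h\in G,\]
then we give this arrow the length $\rho(s|_{v_1},v_2)$. Let $\delta(w,w')\in[0,\infty]$ be the infimum of the lengths of directed paths from $w$ to $w'$. It is invariant under the right action of $G$.

Along a path from $w$ with product $g$, the middle words trace a path of level $n$. That path starts at $v_2$, has product $g|_{v_1}$, and has the same length. If the length is less than $1$, then $s=g|_{v_1v_2}$ belongs to $\nuke$, and $gw=g(v_1v_2)\,s\,v_3h$. By~\eqref{eq:close}, $\delta(w,w')<1$ implies $d(I_wo,I_{w'}o)\lesssim\lambda^m$. By~\eqref{eq:contr}, we also have $d(I_w\xi,I_{gw}o)\lesssim\lambda^m$ for $\xi\in A$ and $g\in T_A$. The constants do not depend on $m$, $n$, or $\rho$. Fix $m$ so large that, for all $z\in Z$,
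\begin{align}
|t_z(I_wo)-t_z(I_{w'}o)|&\le1\qquad\text{if }\delta(w,w')<1,\label{eq:a}\\
|t_z(I_w\xi)-t_z(I_{gw}o)|&\le1\qquad\text{if }\xi\in A,\ g\in T_A.\label{eq:b}
\end{align}

For $z\in Z$ and $w\in W$, define a number and a function on $\Delta$ by
\[\phi_z(w)=\min\bigl\{1,\ \delta\bigl(w,\{w'\colon t_z(I_{w'}o)\ge2\}\bigr)\bigr\},\qquad
U_{z,w}=\sum_{g\in G}\phi_z(gw)\psi_g.\]
For each $w$ there is $z$ with $t_z(I_wo)<1$, and then $\phi_z(w)=1$ by~\eqref{eq:a}. Consequently, $\sum_zU_{z,w}\ge1$ everywhere.

Suppose that $U_{z,w}$ is not identically zero on $A$. Then $t_z(I_{gw}o)<2$ for some $g\in T_A$, so $t_z<3$ on $I_w(A)$ by~\eqref{eq:b}. Being connected, $I_w(A)$ lies in the open $3r_z$-ball around a single copy $\hat z$ of $z$ in the polytope $\tilde I_w(A)$. Summing over these $z$, we set
\begin{equation}
\label{eq:J}
J_w(\xi)=\frac{\sum_zU_{z,w}(\xi)\,\hat z}{\sum_zU_{z,w}(\xi)}\qquad(\xi\in A).
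\end{equation}
By convexity, this is a smooth map $A\arr\tilde I_w(A)$.

Let $\varphi$ attach a subface $A_0$ of $A$ to a face $A'$. The domain of $\tilde I_w(\varphi)$ is a subface containing $I_w(A_0)$. It is closer than $3r_z$ to $\hat z$, so it contains $\hat z$. The isometry $\tilde I_w(\varphi)$ takes $\hat z$ to the copy of $z$ near $I_w(A')$. As isometries are affine, the formulas~\eqref{eq:J} for $A$ and $A'$ agree, and $J_w$ is a morphism over $\tilde I_w$. Equivariance follows from the identities $U_{z,w}(\xi h)=U_{z,hw}(\xi)$ and $U_{zh,wh}=U_{z,w}$.

Let $\omega_0(w)$ be the largest length of an arrow starting or ending at $w$. It depends only on the right orbit of $w$. For $g,g'\in T_A$, the vertices $gw$ and $g'w$ are joined by arrows in both directions, so $|\phi_z(g'w)-\phi_z(gw)|\le\omega_0(gw)$. Since $\sum_{g'}D\psi_{g'}=0$, we have on $A$
\[DU_{z,w}=\sum_{g'\in T_A}\bigl(\phi_z(g'w)-\phi_z(gw)\bigr)D\psi_{g'},\qquad
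DJ_w=\frac{\sum_z(\hat z-J_w)\,DU_{z,w}}{\sum_zU_{z,w}}.\]
The numbers of terms, the norms $\|D\psi_{g'}\|$, and the diameters of faces are uniformly bounded, and the denominator is at least $1$. Thus $\|DJ_w\|\le C_0\,\omega_0(gw)$ for a constant $C_0$, and~\eqref{eq:omega} holds for $\omega=C_0\omega_0$.

Finally, each arrow of level $n$ supplies the length of at most $|S|\dg^{2m}$ right orbits of arrows of $W$, and each arrow has two ends. Hence $\|\omega\|_p\le C_0(2|S|\dg^{2m})^{1/p}\|\rho\|_p$.
\end{proof}

\begin{corollary}
\label{cor:limit}
The inequalities~\eqref{eq:main} hold for all $n$. Consequently,
\[\theta_p=\lim_{n\to\infty}M_p(n)^{1/n}=\lim_{n\to\infty}\mathcal{DQ}_p(f^n,\iota^n)^{1/n},\]
and $\theta_p<1$ if and only if $M_p(n)\to0$.
\end{corollary}

\begin{proof}
Every $g$ permutes $\alb^{n+2m}$, so~\eqref{eq:omega} gives $DQ_p(J)\lesssim\|\omega\|_p\lesssim\|\rho\|_p$. By Subsection~\ref{ss:lift}, this proves the right-hand inequality of~\eqref{eq:main}, and Proposition~\ref{pr:lower} proves the left-hand one. The other statements follow from~\eqref{eq:main} and the definition of $\theta_p$.
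\end{proof}

The lower bound holds for all morphisms, and the upper bound is realized by smooth ones. So the corollary is true whether or not smoothness is required in the definition of $\mathcal{DQ}_p$.

\section{Conformal dimension}
\label{s:dimension}

\subsection{From maps to metrics}

\begin{proposition}
\label{pr:metric}
If $0<p<\infty$ and $\theta_p<1$, then the conformal gauge contains an Ahlfors $p$-regular metric.
\end{proposition}

\begin{proof}
Proposition~\ref{pr:upper} gives $J$ and $\omega$ of some level $n'$ with $\|\omega\|_p<1$. Increase $\omega$ so that it is positive and $\|\omega\|_p=1$. Its values then lie in an interval $[a,b]\subset(0,1)$. Taking $\alb^{n'}$ as the alphabet replaces $\ell$ by $\lfloor\ell/n'\rfloor$ and does not change the gauge. We may therefore assume that $J$ has level $1$.

\emph{The weights.} For $x\in\alb$ and $v\in\xs$, define functions on $\Delta$ by
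\[\mu_\varnothing=1,\qquad
\mu_x=\Bigl(\sum_{g\in G}\omega(g(x))^p\psi_g\Bigr)^{1/p},\qquad
\mu_{xv}=\mu_x\cdot(\mu_v\circ J_x).\]
By~\eqref{eq:omega}, the chain rule, and induction on $n$, we have for $v\in\alb^n$
\[\|DJ_v\|\le\mu_v,\qquad a^n\le\mu_v\le b^n,\qquad
\mu_v(\xi g)=\mu_{g(v)}(\xi),\qquad\sum_{v\in\alb^n}\mu_v^p=1.\]
The functions $\log\mu_x$ have a common Lipschitz constant $K$, and the maps $J_x$ are $b$-Lipschitz. Hence every $\log\mu_v$ is $K/(1-b)$-Lipschitz. Put $\pi(v)=\mu_v(o)$. Then $\mu_v\asymp\pi(v)$ on each bounded set, uniformly in $v$. Together with Lemma~\ref{lem:bounded}, this gives
\begin{equation}
\label{eq:pi}
\pi(uv)\asymp\pi(u)\pi(v),\qquad\pi(g(v))\asymp\pi(v),\qquad d(J_v\xi,J_v\zeta)\lesssim\pi(v)
\end{equation}
for $u,v\in\xs$, for $g$ in any fixed finite set, and for $\xi,\zeta$ in any fixed bounded set.

\emph{The metric.} For $\alpha=\ldots x_2x_1$, let $\Phi_n(\alpha)=\lim_{k\to\infty}J_{x_k\ldots x_{n+1}}(o)$. These limits exist, since the maps $J_x$ are contractions, and they form a bounded set. If $\alpha_k=u\alpha_n$, then $\Phi_n(\alpha)=J_u(\Phi_k(\alpha))$. As $G$ acts by isometries,
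\[e_n(\alpha,\beta)=\min\Bigl\{1,\ \inf_{g(\alpha_n)=\beta_n}d\bigl(\Phi_n(\alpha),\Phi_n(\beta)g\bigr)\Bigr\}\]
is a pseudometric on $\xmo$. If $e_n(\alpha,\beta)<1$, then $\beta_n=g(\alpha_n)$ for some $g$ in a fixed finite set. Let $m$ absorb this set. Then
\begin{equation}
\label{eq:e}
e_n(\alpha,\beta)<1\quad\Longrightarrow\quad\pi(\alpha_n)\asymp\pi(\beta_n)\ \text{ and }\ \ell(\alpha,\beta)\ge n-m.
\end{equation}
Consider the pseudometric
\[\dd(\alpha,\beta)=\sup_{n\ge0,\ \gamma\in\xmo}\pi(\gamma_n)\,\bigl|e_n(\gamma,\alpha)-e_n(\gamma,\beta)\bigr|.\]
We claim that
\begin{equation}
\label{eq:d}
\dd(\alpha,\beta)\asymp\pi(\alpha_{\ell(\alpha,\beta)}),
\end{equation}
where the right-hand side means $0$ if $\ell(\alpha,\beta)=\infty$. For the lower bound, take $\gamma=\alpha$ and $n=\ell(\alpha,\beta)+m+1$. Then $e_n(\alpha,\beta)=1$ by~\eqref{eq:e}, and $\pi(\alpha_n)\asymp\pi(\alpha_{\ell(\alpha,\beta)})$.

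For the upper bound, let $\beta_k=s(\alpha_k)$ with $s\in\nuke$. We show that every term of the supremum is $\lesssim\pi(\alpha_k)$. In a nonzero term, $e_n(\gamma,\alpha)<1$ or $e_n(\gamma,\beta)<1$. Since $\pi(\alpha_k)\asymp\pi(\beta_k)$, we may assume the former. By~\eqref{eq:e}, the term is $\lesssim\pi(\alpha_n)e_n(\alpha,\beta)$, which is enough if $n\ge k$. If $n<k$, write $\alpha_k=u\alpha_n$. Then $\beta_k=s(u)\beta_n$ and $\beta_n=s|_u(\alpha_n)$, so
\[e_n(\alpha,\beta)\le d\bigl(\Phi_n(\alpha),\Phi_n(\beta)\,s|_u\bigr)
=d\bigl(J_u(\Phi_k(\alpha)),J_u(\Phi_k(\beta)s)\bigr)\lesssim\pi(u).\]
As $\pi(u)\pi(\alpha_n)\asymp\pi(\alpha_k)$, this proves~\eqref{eq:d}.

Thus $\dd$ is a metric on $\lims$. By~\eqref{eq:pi} and~\eqref{eq:d}, we have $\dd(\alpha,\beta)/\dd(\alpha,\gamma)\lesssim\max\{a^j,b^j\}$ for $j=\ell(\alpha,\beta)-\ell(\alpha,\gamma)$. This is~\eqref{eq:qs}.

\emph{The measure.} Choose probability measures $\nu_k$ on $\xmo$ with $\nu_k(\xmo v)=\pi(v)^p$ for $v\in\alb^k$. For $|v|\le k$ we get
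\[\nu_k(\xmo v)=\sum_{u\in\alb^{k-|v|}}\pi(uv)^p\asymp\pi(v)^p.\]
The same estimate holds for a weak limit point $\nu$, so $\nu(V_n(\alpha))\asymp\pi(\alpha_n)^p$. Given $t\in(0,1]$, take the least $n$ with $\pi(\alpha_n)\le t$. Then $\pi(\alpha_n)\asymp t$. By~\eqref{eq:pi} and~\eqref{eq:d}, there is a constant $j$ such that the ball of radius $t$ around $\alpha$ contains $V_{n+j}(\alpha)$ and lies in $V_{\max\{n-j,0\}}(\alpha)$. Its measure is therefore $\asymp t^p$, and the image of $\nu$ in $\lims$ is the required measure.
\end{proof}

\subsection{From metrics to admissible functions}

\begin{proposition}
\label{pr:converse}
If the conformal gauge contains an Ahlfors $q$-regular metric $\dd$, then $\theta_p<1$ for all $p>q$.
\end{proposition}

\begin{proof}
Fix $\gamma\in\xmo$ and write $\overline v=\gamma v$. For $v\in\alb^n$, put
\[\rho_n(s,v)=\dd\bigl(\overline v,\overline{s(v)}\bigr),\qquad r(v)=\max_{s\in\nuke}\rho_n(s,v).\]
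By compactness, $\dd$ is uniformly equivalent to a visual metric. Since $\ell(\overline v,\overline{s(v)})\ge n$, we have $\max_{v\in\alb^n}r(v)\to0$. By~\eqref{eq:qs}, the open ball of radius $r(v)/H(1)$ around $\overline v$ lies in $V_n(\overline v)$. A sequence belongs to at most $|\nuke|$ of the sets $V_n(\overline v)$, $v\in\alb^n$. Ahlfors regularity now gives $\sum_{v\in\alb^n}r(v)^q\lesssim1$, and hence $\|\rho_n\|_p\to0$.

By Lemma~\ref{lem:absorb} and Corollary~\ref{cor:limit}, it remains to find $\epsilon>0$ such that, for all large $n$, the sections of paths of $\rho_n$-length less than $\epsilon$ lie in one finite set. Let $j$ be a large integer, and choose $\epsilon$ so that $\dd<\epsilon$ implies $\ell\ge j$. Consider such a path of level $n\ge j$, starting at $v$, with partial products $g_0=1,g_1,\ldots,g_k$. Put
\[\xi_i=I_v(og_i)=I_{g_i(v)}(o)\,g_i|_v.\]
If $v=uw$ with $|w|=j$, then each $g_i(v)$ has the form $u's(w)$ with $s\in\nuke$. By~\eqref{eq:close}, each $\xi_i$ lies within $C\lambda^j$ of the orbit $\xi_0G$. By~\eqref{eq:contr}, $d(\xi_{i-1},\xi_i)\le C\lambda^j$. Here $C$ depends only on $I$.

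By properness and cocompactness, there is $L$ such that a ball of radius $2$ contains at most $L$ points of any orbit. Fix $j$ with $4LC\lambda^j<1$, and suppose that $d(\xi_0,\xi_k)>1$. Then every number in $[0,1]$ is within $C\lambda^j$ of some $d(\xi_0,\xi_i)$. It is therefore within $2C\lambda^j$ of one of the at most $L$ distances $d(\xi_0,\xi_0h)$ that do not exceed $2$. This contradicts the choice of $j$. Hence $d(\xi_0,\xi_k)\le1$, and $d(o,o\,g_k|_v)\le2R_0+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Part~(2) is Corollary~\ref{cor:limit}. Part~(3) follows from Propositions~\ref{pr:metric} and~\ref{pr:converse}.

For part~(1), note that $DQ_\infty(f,\iota)\le DQ_p(f,\iota)<1$, so the results above apply. For $0<q<p$, H\"older's inequality gives $M_q(n)\le(|\nuke|\dg^n)^{1/q-1/p}M_p(n)$. By Proposition~\ref{pr:lower},
\[\theta_q\le\dg^{1/q-1/p}\theta_p\le\dg^{1/q-1/p}DQ_p(f,\iota).\]
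The right-hand side is less than $1$ when $\frac1q<\frac1p-\frac{\log DQ_p(f,\iota)}{\log\dg}$, and part~(3) finishes the proof.\qed

\begin{remark}
In~\cite{N:poly}, $\theta_q$ is defined only for $q\ge1$. Smaller exponents affect part~(3) only in a degenerate case.

Suppose that every level has an essential path, and take one with the fewest arrows. The pairs $(g_i(v),g_i|_v)$ before its end are distinct elements of $\alb^n\times\nuke$, so it uses each arrow at most $|\nuke|$ times. Then $M_1(n)\ge1/|\nuke|$, and $\theta_q\ge\theta_1\ge1$ for all $q\le1$.

Otherwise, \eqref{eq:main} shows that all $\theta_q$ vanish, and the conformal dimension is $0$. This happens, for example, when $\G_0$ is a point.
\end{remark}

\end{document}
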